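\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intt}{int}

\title[Copositivity and the number of negative terms]{Copositivity, sums of squares and\\ the number of negative terms}
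\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Hilbert's theorem on sums of squares in which the number of negative coefficients takes the place of the degree. If a polynomial with at most three negative terms is nonnegative on the positive orthant, then, after a substitution $x_i\mapsto x_i^d$, its product with some polynomial with positive coefficients is a sum of squares. The number of variables, the degree, the positive terms and the zero set are arbitrary. The same holds whenever the negative exponents are coplanar, and also when they are interior and the signed support is nonseparable modulo a plane.

These results are sharp. With two negative terms the multiplier cannot be omitted, and the copositive cone need not be a spectrahedral shadow. With three, the degree of the certificate cannot be bounded in terms of the support. With four, a certificate need not exist.
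\end{abstract}

\maketitle

\section{Introduction}

Hilbert determined the degrees and numbers of variables for which all nonnegative polynomials are sums of squares \cite{Hilbert}. For sparse polynomials on the positive orthant, the degree is a poor measure of complexity. Descartes' rule suggests looking at the signs of the coefficients instead. In this work we determine how many negative coefficients a polynomial may have if its nonnegativity is always to be explained by sums of squares.

A \emph{signomial} will be a function on $\R^n_{>0}$ of the form
\[
f=\sum_{a\in\A_+}c_a\,x^a-\sum_{b\in\A_-}c_b\,x^b,\qquad c_a,c_b>0,
\]
where $\A_+,\A_-\subseteq\Q^n$ are disjoint and finite. Exponents are rational throughout. The pair $(\A_+,\A_-)$ is the \emph{signed support} of $f$. We call $f$ \emph{copositive} if $f\geq0$ on $\R^n_{>0}$, and a \emph{posynomial} if $f\neq0$ and $\A_-=\varnothing$.

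Copositive signomials with one negative term are sums of nonnegative circuits (SONC) \cite{MCW,Wang}, and hence sums of squares of signomials \cite{Reznick89}. Feliu, Ferrer and Telek \cite{FFT} extended the existence of SONC decompositions to \emph{nonseparable} signed supports with $\A_-\subseteq\intt(\conv(\A_+))$. Nonseparability means that $\A_-$ lies in one maximal cell of the common refinement of all regular subdivisions of $\A_+$. It can fail as soon as there are two negative terms, and one would like to know which certificates are available then.

We consider \emph{P\'olya--SOS certificates}, by which we mean identities
\begin{equation}\label{eq:cert}
h\,f=\sigma_1^2+\dots+\sigma_k^2,\qquad h\text{ a posynomial},\quad \sigma_1,\dots,\sigma_k\text{ signomials}.
\end{equation}
For a polynomial $f$, this amounts to saying that $h(x_1^2,\dots,x_n^2)f(x_1^d,\dots,x_n^d)$ is a sum of squares of polynomials, for some even $d$ and some nonzero polynomial $h$ with nonnegative coefficients. Once the exponents are fixed, finding \eqref{eq:cert} is a semidefinite feasibility problem. In contrast to the denominators in Hilbert's 17th problem, $h$ has no positive zeros.

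P\'olya's theorem and its sparse versions \cite{Polya,Handelman,BSTW} provide a certificate when $f$ and its truncations to all faces of the Newton polytope are strictly positive. The difficulty lies with signomials that have zeros, in the orthant or at infinity. Our first main result makes no assumption on the zeros.

\begin{mainthm}\label{thm:A}
If $f$ is copositive and $\A_-$ lies in an affine subspace of dimension at most two, then $f$ has a P\'olya--SOS certificate. In particular, this holds for all copositive signomials with at most three negative terms, in any number of variables.
\end{mainthm}

For example, suppose that $f$ is bounded below and has at most two nonconstant negative terms. Then $f-\inf f$ has a certificate, whether or not the infimum is attained. The lower bounds obtained from \eqref{eq:cert} by allowing more and more exponents therefore reach $\inf f$ after finitely many steps.

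Our second result allows $\A_-$ to have any dimension. It shows that nonseparability is only needed modulo a plane.

\begin{mainthm}\label{thm:B}
Let $f$ be copositive with $\A_-\subseteq\intt(\conv(\A_+))$. Suppose that there is a surjective linear map $\beta\colon\Q^n\to\Q^s$, with $s\geq n-2$, such that $\beta(\A_+)$ and $\beta(\A_-)$ are disjoint and form a nonseparable pair. Then $f$ has a P\'olya--SOS certificate.
\end{mainthm}

Our third result shows that something is lost with each of the second, third and fourth negative terms. Recall that a \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality.

\begin{mainthm}\label{thm:C}
\begin{enumerate}
\item There is a copositive signomial with two negative terms that is not a sum of squares of signomials. The cone of copositive signomials with its signed support is not a spectrahedral shadow.
\item There is a signed support with $\#\A_-=3$ for which no finite set of exponents suffices to write certificates for all its copositive signomials.
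\item There is a copositive signomial with four negative terms, all with exponents in $\intt(\conv(\A_+))$, that has no P\'olya--SOS certificate.
\end{enumerate}
\end{mainthm}

Together, these results give the following counterpart of Hilbert's theorem. \emph{All copositive signomials with at most $m$ negative terms are sums of squares if and only if $m\leq1$. They all have P\'olya--SOS certificates if and only if $m\leq3$.} We do not classify the individual signed supports with these properties. We also leave open whether the phenomenon in Theorem~\ref{thm:C}(ii) can occur with two negative terms.

The closest earlier work concerns \emph{bad points}, which are the common zeros of all denominators of a nonnegative polynomial in Hilbert's 17th problem. They do not occur in two variables, by work of Choi and Lam, Delzell, and Scheiderer; see \cite{Scheiderer01,Scheiderer06} and the account in \cite{Benoist}. Theorem~\ref{thm:A} for $n\leq2$ is essentially contained in Scheiderer's work, and his theorem on two-dimensional local rings is the main external input to our proof. In more variables, representations are known for finitely many nondegenerate zeros \cite{Marshall} and under hypotheses on the ideal of the zero set \cite{BSS}. Benoist observed that a nonnegative function with Hessian of corank at most two is a sum of squares of formal power series, but he also showed that formal representations do not in general rule out bad points \cite{Benoist}. The link between sums of squares of signomials and spectrahedral shadows is due to Bodirsky, Kummer and Thom \cite{BKT}, who applied it to the Horn form, which has five negative terms.

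To prove Theorem~\ref{thm:A}, we choose coordinates in which only two variables occur in the negative terms. Minimising over the other variables is a convex problem, and the minimisers form a surface. On this surface $f$ is a sum of squares, and we extend the squares to the whole orthant. The main difficulty is that the transversal Hessian degenerates at infinity, at several different rates, so that an arbitrary extension will not do.

The paper is organised as follows. Section~\ref{sec:local} compactifies the orthant and gives a local criterion for the existence of a certificate. Section~\ref{sec:main} studies the surface of minimisers and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:C}.

\section{Signomials on the compactified orthant}\label{sec:local}

The goal of this section is to reduce the existence of a certificate to a statement about analytic germs. We fix notation in Section~\ref{sub:notation}, introduce the local rings in Section~\ref{sub:rings}, and prove the criterion in Section~\ref{sub:criterion}.

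\subsection{Notation agreements}\label{sub:notation}
From now on, a \term{term} is a function $c\,x^a$ with $c>0$ and $a\in\Q^n$. Every term is the square of a term. For a signomial $g$, we obtain $\|g\|$ by replacing the coefficients by their absolute values. We let $\B=\B_n$ be the ring of all functions $g/h$, where $g$ is a signomial, $h$ is a posynomial, and $\|g\|/h$ is bounded on $\R^n_{>0}$.

Let $X=X_n$ be the closure of $\R^n_{>0}$ in the compact space $[0,\infty]^{\Q^n}$, under the embedding $x\mapsto(x^a)_a$. Every term has a limit in $[0,\infty]$ at every $P\in X$. Hence every finite nonempty set of terms has a \emph{largest} element $u$ at $P$, meaning that $u'/u$ is finite at $P$ for all $u'$ in the set. Dividing numerator and denominator by a largest term of the denominator shows that the elements of $\B$ extend continuously to $X$. The elements $x^a/(1+x^a)$ separate the points of $X$.

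The next lemma is a known form of P\'olya's theorem, cf.\ \cite{Handelman,BSTW}.

\begin{lemma}\label{lem:polya}
If $b\in\B$ is positive on $X$, then $b$ is a quotient of posynomials. In particular, it is a unit and a sum of squares in $\B$.
\end{lemma}

\begin{proof}
Write $b=g/h$ as above, and let $u=(u_1,\dots,u_N)$ be the terms of $h'=h+\|g\|$. Then $g=\ell(u)$ for a linear form $\ell$. As $h'/h$ is bounded, $\ell$ is positive on the closure of the image of $u/h'$ in the standard simplex. This closure is cut out in the simplex by finitely many binomials $B_j$ with $B_j(u)=0$, which we may take homogeneous of a common degree $e$ \cite[Theorem 3.2]{GMS}. For large $C$, the form $\ell(z)(\sum_i z_i)^{2e-1}+C\sum_j B_j(z)^2$ is positive on the simplex. By P\'olya's theorem \cite{Polya}, its product with a power of $\sum_i z_i$ has positive coefficients. Setting $z=u$, we find that $(h')^Mg$ is a posynomial for some $M$. Thus $b=h_1/h_2$ with posynomials $h_1,h_2$. Finally, $b$ is the sum of the squares of the bounded functions $\sqrt{w}/h_2$, where $w$ runs through the terms of $h_1h_2$.
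\end{proof}

By compactness, an ideal without zeros in $X$ contains a positive sum of squares, and hence a unit. So every maximal ideal of $\B$ consists of the functions vanishing at some $P\in X$. We denote the corresponding localisation by $\B_P$.

\subsection{Local rings}\label{sub:rings}
A \term{chart} at $P\in X$ is a tuple $v=(v_1,\dots,v_n)$ of terms whose exponents form a basis of $\Q^n$ and which satisfy $v_i(P)\in\{0,1\}$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item In a finite-dimensional totally ordered $\Q$-vector space, every finite set of positive vectors lies in the cone spanned by a basis of positive vectors.
\item Given finitely many terms that are finite at $P$, there is a chart $v$ at $P$ in which each of them has the form $c\,v^{2k}$, with $k\in\Z^n$ and $k_i\geq0$ whenever $v_i(P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the given vectors $b_i$ are dependent, then after rescaling we have $\sum_{i\in I}b_i=\sum_{j\in J}b_j$ with $I,J$ disjoint and nonempty. Pick $i\in I$ and $j\in J$, say with $b_i\leq b_j$. Replace $b_j$ by $b_j-b_i$, and delete it if it is zero. This does not shrink the cone, and it decreases either the number of vectors or the length of the relation. Repeating the step gives independent positive vectors, which we complete to a basis.

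(ii) Let $U=\{a\in\Q^n:0<x^a(P)<\infty\}$. Order $\Q^n/U$ by declaring $a$ positive if $x^a(P)=0$. Apply (i) to the nonzero classes of the given exponents, lift the resulting basis, and add a basis of $U$. It remains to adjust the coefficients and take roots.
\end{proof}

Let $\R[v]_P$ be the localisation of the polynomial ring $\R[v]$ at the point $v(P)$. It lies in $\B_P$, since $v_i$ is the quotient of $v_i/(1+v_i)$ by $1/(1+v_i)$. By Lemma~\ref{lem:chart}, $\B_P$ is the directed union of the rings $\R[v]_P$.

The words \emph{near $P$} refer to the intersection of $\R^n_{>0}$ with a neighbourhood of $P$, and germs are understood accordingly. We let $\OO_P$ be the ring of germs of the form $\Phi(v)$, where $v$ is a chart at $P$ and $\Phi$ is real analytic at $v(P)$. It is the directed union of the rings of convergent power series in $v-v(P)$. Thus $\OO_P$ is a local ring in which positive units have square roots, and it is faithfully flat over $\B_P$. In particular, for $b\in\B$ and an ideal $J\subseteq\B$,
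\begin{equation}\label{eq:member}
b\in J\quad\Longleftrightarrow\quad b\in J\OO_P\ \text{ for all }P\in X.
\end{equation}
An identity in $\OO_P$ also holds in $\OO_{P'}$ for all $P'$ in a neighbourhood of $P$.

A germ is called \term{monomial} at $P$ if it is a term times a positive unit of $\OO_P$. Sums, products, quotients and rational powers of monomial germs are monomial. A monomial germ lies in $\OO_P$ if and only if it is bounded near $P$. As for terms, every finite nonempty set of monomial germs has a largest element.

\subsection{A criterion for sums of squares}\label{sub:criterion}

\begin{definition}
A germ $F\in\OO_P$ is \term{definite on} an ideal $J\subseteq\OO_P$ if $F$ is the sum of the squares of the members of some finite generating tuple of $J$.
\end{definition}

In this case, for \emph{every} finite generating tuple $e$ of $J$ there is a symmetric matrix $Q$ over $\OO_P$ such that
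\begin{equation}\label{eq:definite}
F=e^\top Q\,e\qquad\text{and}\qquad Q(P)\text{ is positive definite}.
\end{equation}
Indeed, let $F=\tilde e^\top\tilde e$ with $\tilde e=Me$ and $e=N\tilde e$. Then $Q=M^\top(\mathrm{Id}-\varepsilon N^\top N)M+\varepsilon\,\mathrm{Id}$ works for small $\varepsilon>0$. Conversely, \eqref{eq:definite} implies definiteness, by Cholesky factorisation.

The idea of working in the square of an ideal, as we do next, goes back to \cite{Scheiderer01,BSS}.

\begin{proposition}\label{prop:glue}
Let $F\in\B$, and let $J\subseteq\B$ be a finitely generated ideal. If $F$ is definite on $J\OO_P$ for all $P\in X$, then $F$ is a sum of squares in $\B$.
\end{proposition}

\begin{proof}
Let $e$ generate $J$. By \eqref{eq:member} we have $F\in J^2$, so $F=e^\top Q_0e$ with $Q_0$ symmetric over $\B$. Call a symmetric matrix $N$ a \emph{relation} if $e^\top Ne=0$. Given $P$, take $Q$ as in \eqref{eq:definite}. By flatness, the relation $Q-Q_0$ is an $\OO_P$-linear combination of relations over $\B$. Replacing the coefficients by their values at $P$, we obtain a relation $N$ over $\B$ such that $Q_0+N$ is positive definite at $P$, and hence in a neighbourhood of $P$.

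Cover $X$ by finitely many of these neighbourhoods, with relations $N_j$, and choose a subordinate continuous partition of unity $\theta_j$. Then $Q_1=Q_0+\sum_j\theta_jN_j$ is positive definite on $X$. By the Stone--Weierstrass theorem, this remains true after replacing the $\theta_j$ by suitable elements of $\B$. We still have $F=e^\top Q_1e$. By Lemma~\ref{lem:polya}, the leading principal minors of $Q_1$ are units. So $Q_1$ is congruent over $\B$ to a diagonal matrix with positive entries, and these entries are sums of squares.
\end{proof}

For a nonzero copositive signomial $f$, we will use the notation
\begin{equation}\label{eq:F}
f=p-q,\qquad p=\sum_{a\in\A_+}w_a,\qquad \rho=\sum_{a\in\A_+}\sqrt{w_a},\qquad F=f/\rho^2,
\end{equation}
where the $w_a$ are the positive terms of $f$. Since $q\leq p\leq\rho^2$, we have $F\in\B$. If $F$ is a sum of squares in $\B$, then clearing denominators gives a P\'olya--SOS certificate for $f$.

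The next lemma is where the dimension two enters. It relies on Scheiderer's theorem \cite[Theorem 4.8]{Scheiderer01}: \emph{in a two-dimensional regular local ring containing $\frac12$, an element that is nonnegative for all orderings of all residue fields at prime ideals is a sum of squares.}

\begin{lemma}\label{lem:surface}
Let $n\geq2$, let $F$ be as in \eqref{eq:F}, and let $I\subseteq\B$ be an ideal. Suppose that for every common zero $P\in X$ of $F$ and $I$ there are $g_1,\dots,g_{n-2}\in I\B_P$ such that the matrix $(x_i\,\partial g_j/\partial x_i)$ has rank $n-2$ at $P$. Then $F$ is a sum of squares in $\B/I$.
\end{lemma}

\begin{proof}
We claim that for each $P\in X$ there is a nonnegative $\theta\in\B$ such that $\theta(P)>0$ and $\theta F$ is a sum of squares modulo $I$. If $F(P)>0$, take $\theta=F$. If some $b\in I$ does not vanish at $P$, take $\theta=b^2$.

Otherwise, let $w$ be a largest term of $p$ at $P$. Choose a chart $v$ such that $R=\R[v]_P$ contains $\sqrt w/\rho$ and the $g_j$, and such that $f/w$ is a Laurent polynomial in $v_1^2,\dots,v_n^2$ lying in $R$. This Laurent polynomial is nonnegative at all real points where it is defined. By Tarski's principle, $F=(f/w)(\sqrt w/\rho)^2$ is nonnegative for all orderings of all residue fields of $R$. The derivations $x_i\,\partial/\partial x_i$ are linear combinations of the $v_k\,\partial/\partial v_k$. So the $g_j$ have independent differentials at $v(P)$, and $R/(g_1,\dots,g_{n-2})$ is regular of dimension two. By Scheiderer's theorem, $F$ is a sum of squares in this ring, and hence in $\B_P/I\B_P$. Clearing denominators proves the claim.

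A finite sum of such functions $\theta$ is positive on $X$. Its inverse is a sum of squares by Lemma~\ref{lem:polya}, and the result follows.
\end{proof}

\section{Coplanar negative exponents}\label{sec:main}

In this section we construct an ideal to which Proposition~\ref{prop:glue} applies. Section~\ref{sub:surface} describes the surface of minimisers at infinity. Section~\ref{sub:transversal} treats the directions transversal to it, and Section~\ref{sub:plane} the directions along it. The main theorems are proved in Section~\ref{sub:proofs}.

\subsection{The surface of minimisers}\label{sub:surface}
In this subsection and the next, we write the variables as $(x,y)\in\R^2_{>0}\times\R^s_{>0}$, with $n=s+2$. We let $\beta_a\in\Q^s$ be the exponent of $y$ in $w_a$. We assume that
\begin{equation}\label{eq:setting}
q\text{ depends only on }x\qquad\text{and}\qquad 0\in\intt\big(\conv\{\beta_a:a\in\A_+\}\big).
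\end{equation}
For fixed $x$, the function $p$ is then strictly convex and coercive in $\log y$, so it has a unique critical point $y_*(x)$. For a function $G$ on the orthant, put $G^*(x,y)=G(x,y_*(x))$. We let $Y\subseteq X$ be the closure of the graph of $y_*$, and we let
\[
I=\{b\in\B:b^*=0\}.
\]
For a nonzero linear form $\lambda\colon\Q^s\to\Q$, we write $\lambda_a=\lambda(\beta_a)$ and $p_\lambda=\sum_a\lambda_aw_a$. Since $y_*$ is a critical point,
\begin{equation}\label{eq:critical}
\sum_a w_a^*\,\beta_a=0,\qquad\text{and hence}\qquad p_\lambda^*=0\quad\text{and}\quad p_\lambda/\|p_\lambda\|\in I.
\end{equation}

We will twice use the following construction. Given monomial germs $\nu_a$ at $P$, indexed by $\A_+$, choose $a_1,\dots,a_s$ successively so that $\nu_{a_j}$ is largest among the $\nu_a$ with $\beta_a\notin\mathrm{span}(\beta_{a_1},\dots,\beta_{a_{j-1}})$. We call $\beta_{a_1},\dots,\beta_{a_s}$ a \term{greedy basis}. Its dual basis $\lambda^1,\dots,\lambda^s$ satisfies
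\begin{equation}\label{eq:greedy}
\lambda^j_a\neq0\quad\Longrightarrow\quad \nu_a/\nu_{a_j}\in\OO_P.
\end{equation}

\begin{lemma}\label{lem:graph}
Let $P\in Y$, and let $\bar P$ be its image in $X_2$.
\begin{enumerate}
\item There are $g_1,\dots,g_s\in I\B_P$ such that $(y_l\,\partial g_j/\partial y_l)$ is invertible at $P$.
\item For every term $u$, the germ of $u^*$ at $\bar P$ is monomial. For every $b\in\B$, we have $b^*\in\OO_{\bar P}$.
\item The ideal $I\OO_P$ is generated by the germs $\log(y_j/y_j^*)$. It contains $b-b^*$ for all $b\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq\Q^n$ be the space of exponents of the terms that are finite and nonzero at $P$. We claim that $U$ projects onto $\Q^s$. If not, some $\lambda\neq0$ vanishes on its projection. Let $w_a$ be largest among the terms with $\lambda_a\neq0$. Whenever $w_{a'}/w_a$ is finite and nonzero at $P$, we have $a'-a\in U$ and so $\lambda_{a'}=\lambda_a$. Thus $p_\lambda/w_a$ has a nonzero limit at $P$, contradicting \eqref{eq:critical}.

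By the claim, there are terms $t_j(x)$ such that $z_j=y_j/t_j$ satisfies $z_j(P)=1$. Every term is a term in $x$ times a monomial in $z$. Consequently, any finitely many elements of $\B_P$ are analytic functions of $(v,z)$ for a single chart $v$ at $\bar P$.

Take a greedy basis for the $w_a$, and let $g_j=p_{\lambda^j}/w_{a_j}$. By \eqref{eq:critical} and \eqref{eq:greedy}, $g_j\in I\B_P$, so $g_j(P)=0$. Let $\partial_l$ be the derivation that multiplies $x^\alpha y^\gamma$ by $\lambda^l(\gamma)$, and put $H_{jl}=\sum_a\lambda^j_a\lambda^l_aw_a$. Then $\partial_lg_j$ and $H_{jl}/w_{a_j}$ agree at $P$. On the orthant we have
\[
\det\big(H_{jl}/w_{a_j}\big)=\det\big(H_{jl}/\sqrt{w_{a_j}w_{a_l}}\big)\geq1,
\]
because the second matrix is the identity plus a positive semidefinite matrix. This proves (i).

By the implicit function theorem, the equations $g_j=0$ have an analytic solution $z=\zeta(v)$ with $\zeta(v(\bar P))=(1,\dots,1)$, and the $g_j$ generate the same ideal of $\OO_P$ as the $z_j-\zeta_j(v)$. Since the critical point is unique, $y_j^*=t_j\,\zeta_j(v)$ near $\bar P$. This gives (ii). It also shows that $b-b^*$ lies in the ideal generated by the $z_j-\zeta_j(v)$, for all $b\in\B$. As $b=b-b^*$ for $b\in I$, we obtain (iii).
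\end{proof}

The map $Y\to X_2$ is surjective, since its image is compact and dense. So part (ii) holds at every point of $X_2$, and by pullback at every point of $X$.

\subsection{The transversal directions}\label{sub:transversal}
We define
\[
\kappa_a=\frac{\sqrt{w_a}-\sqrt{w_a^*}}{\rho},\qquad
\mu=\prod_{a\in\A_+}\frac{\sqrt{w_a^*}}{\rho^*},\qquad
\rho_\lambda=\sum_{a:\,\lambda_a\neq0}\sqrt{w_a},\qquad
e_\lambda=\frac{p_\lambda}{\rho\,\rho_\lambda}.
\]
Since $w_a^*\leq p^*\leq p\leq\rho^2$, the functions $\kappa_a$ and $\mu$ have germs in every $\OO_P$. Moreover, $e_\lambda$ is a multiple of $\rho_\lambda/\rho$ in $\B$. We let $K_P\subseteq\OO_P$ be the ideal generated by the $\kappa_a$, and note that
\begin{equation}\label{eq:rho}
\rho^*/\rho=1-\sum\nolimits_a\kappa_a\equiv1\pmod{K_P}.
\end{equation}
The generators $\kappa_a$ involve the implicitly defined function $y_*$. The next proposition shows that $K_P$ nevertheless comes from $\B$.

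\begin{proposition}\label{prop:transversal}
For every $P\in X$, the following statements hold:
\begin{enumerate}
\item $(p-p^*)/\rho^2$ is definite on $K_P$.
\item $K_P$ is generated by the $e_\lambda$.
\item $\mu I\OO_P\subseteq K_P$, and $b-b^*\in I\OO_P$ for all $b\in\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\Q^s$, let $\eta(\gamma)=\log\big((y/y_*)^\gamma\big)$. By Lemma~\ref{lem:graph}(ii), $\eta(\gamma)$ has a limit in $[-\infty,\infty]$ at $P$. Let $L$ be the subspace on which this limit is zero. The sign of the limit defines a total order on $\Q^s/L$. For $\gamma\in L$ we have $\eta(\gamma)\in\OO_P$. Put
\[
\eta_a=\eta(\beta_a)=\log(w_a/w_a^*),\qquad \nu_a=\big(\sqrt{w_a}+\sqrt{w_a^*}\big)/\rho,
\]
so that $\kappa_a=\nu_a\tanh(\eta_a/4)$. The germs $\nu_a\in\OO_P$ are monomial. Up to a unit, $\kappa_a$ equals $\nu_a\eta_a$ if $\beta_a\in L$, and it equals $\nu_a$ otherwise. Let $\nu$ be largest among the $\nu_a$ with $\beta_a\notin L$, and let $\nu=0$ if $L=\Q^s$. Then
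\begin{equation}\label{eq:K}
K_P=(\nu)+(\nu_a\eta_a:\beta_a\in L).
\end{equation}

(i) Fix a linear projection $\Q^s\to L$, and let $\beta_a'$ be the image of $\beta_a$. Put $\eta_a'=\eta(\beta_a')$ and $\eta_a''=\eta_a-\eta_a'$. By \eqref{eq:critical}, $\sum_aw_a^*\eta_a'=\sum_aw_a^*\eta_a''=0$. With $\varphi(t)=\exp(t)-1-t$, we obtain
\[
p-p^*=\sum_aw_a^*\,\varphi(\eta_a')+R,\qquad R=\sum_{\beta_a\notin L}\big(w_a-w_a^*\exp(\eta_a')\big).
\]
The germ $w_a^*\varphi(\eta_a')/\rho^2$ is the square of a unit multiple of $\eta_a'\sqrt{w_a^*}/\rho$. The latter is a unit multiple of $\nu_a\eta_a$ if $\beta_a\in L$, and it lies in $(\nu)$ otherwise. By \eqref{eq:K}, it remains to show that $R/(\rho\nu)^2$ is a positive unit when $L\neq\Q^s$.

Each summand of $R/(\rho\nu)^2$ lies in $\OO_P$, and multiplying it by $\exp(-\eta_a')$ does not change its value at $P$. Hence the value of $R/(\rho\nu)^2$ at $P$ is the limit of
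\[
\frac{1}{(\rho\nu)^2}\sum_{\beta_a\notin L}w_a^*\big(\exp(\eta_a'')-1\big)=\frac{1}{(\rho\nu)^2}\sum_{\beta_a\notin L}w_a^*\,\varphi(\eta_a'').
\]
For $\beta_a\notin L$, the function $\eta_a''$ is bounded away from zero near $P$, and $\eta_a'$ is bounded. So $w_a^*\varphi(\eta_a'')\geq c\,(w_a^*+w_a)$ near $P$ for some $c>0$, and the limit is positive.

(ii) Since $p_\lambda^*=0$, we have
\begin{equation}\label{eq:plambda}
p_\lambda/\rho^2=\sum_a\lambda_a\nu_a\kappa_a,\qquad e_\lambda=\sum_a\lambda_a\,\frac{\rho\,\nu_a}{\rho_\lambda}\,\kappa_a.
\end{equation}
If $\rho\nu_a/\rho_\lambda$ is finite at $P$ whenever $\lambda_a\neq0$, then $e_\lambda\in K_P$. If one of these quotients is infinite, then so is $w_a^*/w_a$, and thus $\beta_a\notin L$. In this case $e_\lambda\in(\rho_\lambda/\rho)\subseteq(\nu_a)\subseteq K_P$. So the ideal $K'\subseteq\OO_P$ generated by the $e_\lambda$ lies in $K_P$.

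Next we show that $\nu\in K'$. We may assume $L\neq\Q^s$. By Lemma~\ref{lem:chart}(i), applied to $\Q^s/L$, there is a form $\lambda$ vanishing on $L$ such that $\lambda_a$ has the sign of the limit of $\eta_a$ for all $a$. By \eqref{eq:plambda},
\begin{equation}\label{eq:unit}
p_\lambda/(\rho\nu)^2\text{ is a positive unit of }\OO_P.
\end{equation}
As $\rho_\lambda/(\rho\nu)\in\OO_P$, the element $e_\lambda\cdot\rho_\lambda/(\rho\nu)$ of $K'$ is a unit multiple of $\nu$.

Now take a greedy basis for the $\nu_a$. Let $k$ be maximal such that $\beta_{a_1},\dots,\beta_{a_k}\in L$, and let $L_0$ be the span of these vectors. If $\beta_a\notin L_0$, then $\nu_a\in(\nu_{a_{k+1}})\subseteq(\nu)$. If $\beta_a\in L_0$, then
\[
\nu_a\eta_a=\sum_{l\leq k}r_{al}\,\xi_l,\qquad\text{where}\quad \xi_l=\nu_{a_l}\eta_{a_l}\quad\text{and}\quad r_{al}=\lambda^l_a\,\nu_a/\nu_{a_l}\in\OO_P.
\]
Therefore $K_P=(\nu,\xi_1,\dots,\xi_k)$. For $j\leq k$, the germ $\rho_{\lambda^j}/(\rho\nu_{a_j})$ is a unit, by \eqref{eq:greedy} and because $\beta_{a_j}\in L$. So $e_{\lambda^j}$ is a unit multiple of
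\[
\sum_a\lambda_a^j\,\frac{\nu_a}{\nu_{a_j}}\,\kappa_a\equiv\sum_{l\leq k}G_{jl}\,\xi_l\pmod{\nu},\qquad
G_{jl}=\sum_{\beta_a\in L_0}\frac{\tanh(\eta_a/4)}{\eta_a}\,r_{aj}\,r_{al}.
\]
Here $\tanh(t/4)/t$ is read as an analytic function of $t$. The indices $a_1,\dots,a_k$ contribute $\frac14\mathrm{Id}$ to $G(P)$, and the other contributions are positive semidefinite. Hence $G$ is invertible and all $\xi_l$ lie in $K'$.

(iii) Suppose first that $L\neq\Q^s$. For $\beta_a\notin L$ we have $\sqrt{w_a^*}/\rho\in(\nu)\subseteq K_P$. By \eqref{eq:rho}, also $\sqrt{w_a^*}/\rho^*\in K_P$, so $\mu\in K_P$. For $\lambda$ as in \eqref{eq:unit}, we have $\|p_\lambda\|/(\rho\nu)^2\in\OO_P$. Thus $p_\lambda/\|p_\lambda\|\in I$ does not vanish at $P$, and $I\OO_P=\OO_P$.

If $L=\Q^s$, then $u^*/u$ tends to $1$ at $P$ for every term $u$, so $P\in Y$ and Lemma~\ref{lem:graph}(iii) applies. The ideal $I\OO_P$ is generated by the $\eta_a$, and $\nu_a$ is a unit multiple of $\sqrt{w_a^*}/\rho^*$, which divides $\mu$. We conclude by \eqref{eq:K}.
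\end{proof}

\subsection{Analytic ideals in two variables}\label{sub:plane}
The next lemma will tell us how to extend the squares from $Y$ to $X$.

\begin{lemma}\label{lem:plane}
Let $G_0,\dots,G_k$ be functions on $\R^2_{>0}$ whose germs lie in $\OO_P$ for all $P\in X_2$. Suppose that $G_0$ is monomial at every $P$. Then there is an ideal $T\subseteq\B_2$ such that $T\OO_P=(G_0,\dots,G_k)\OO_P$ for all $P\in X_2$.
\end{lemma}

\begin{proof}
Each point of $X_2$ has a neighbourhood, given by finitely many strict inequalities on terms, on which all $G_i$ are analytic functions of one chart and $G_0$ is a term times a nonvanishing such function. Finitely many of these neighbourhoods cover $X_2$. Choose $d\geq1$ and a smooth projective toric surface $S$ with character lattice $\frac1d\Z^2$, such that all the terms involved extend to morphisms $S\to\mathbb{P}^1$. Let $S_{\geq0}$ be the closure of $\R^2_{>0}$ in $S(\R)$. The natural map $X_2\to S_{\geq0}$ is surjective. Hence the $G_i$ extend to real analytic germs at all points of $S_{\geq0}$, and $G_0$ is locally a unit times a monomial in the equations of the boundary divisors.

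Each boundary divisor meets $S_{\geq0}$ in a closed interval. By the identity theorem, the order to which $G_i$ vanishes along the divisor is constant on this interval. Let $D$ be the sum of the boundary divisors, each weighted by the smallest of these orders for $0\leq i\leq k$. After division by a local equation of $D$, the $G_i$ have no common factor in the ring of convergent power series, because every prime factor of $G_0$ is a boundary equation. As this ring is factorial of dimension two, the quotients generate an ideal containing a power of the maximal ideal. Such an ideal is extended from the algebraic local ring. The points where it is proper are isolated in the compact set $S_{\geq0}$, so there are finitely many of them.

It follows that the $G_i$ generate $\OO_S(-D)\cdot\mathcal{J}$ in the analytic local rings along $S_{\geq0}$, where $\mathcal{J}$ is the ideal sheaf of a finite subscheme of $S$. Embed $S$ in projective space by monomials $u_j$, and let $h=\sum_j u_j$. The affine open set $\{h\neq0\}$ contains $S_{\geq0}$, and its coordinate ring is generated by the $u_j/h\in\B_2$. The sections of $\OO_S(-D)\cdot\mathcal{J}$ over this set generate the required ideal $T$.
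\end{proof}

\subsection{Main theorems on the existence of certificates}\label{sub:proofs}
The existence of a certificate is invariant under invertible rational affine transformations of the exponents. It is also preserved by adding a posynomial to $f$ and by setting variables equal to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $n\geq2$ and $\varnothing\neq\A_-\subseteq\Q^2\times\{0\}$. Truncations of a copositive signomial to faces of its Newton polytope are copositive \cite[Lemma 2.1]{FFT}. In particular, $\A_-\subseteq\conv(\A_+)$, so $0$ lies in the relative interior of a face of $\conv\{\beta_a:a\in\A_+\}$. The preimage of this face is a face of the Newton polytope containing $\A_-$. The corresponding truncation is copositive and differs from $f$ only by positive terms. We replace $f$ by this truncation, change the coordinates $y$, and drop those that no longer occur. Then \eqref{eq:setting} holds, possibly with $s=0$.

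By Proposition~\ref{prop:transversal} and its proof, $I$ has no zeros outside $Y$. Lemmas~\ref{lem:surface} and~\ref{lem:graph}(i) therefore give $b_1,\dots,b_k\in\B$ with $F^*=\sum_i(b_i^*)^2$. Since $q^*=q$, we have
\[
F=\frac{p-p^*}{\rho^2}+\sum_{i=1}^k\Big(\frac{\rho^*}{\rho}\,b_i^*\Big)^2.
\]
By Proposition~\ref{prop:transversal}(i) and \eqref{eq:rho}, at every $P\in X$ the germ of $F$ is definite on
\[
J_P=K_P+(b_1^*,\dots,b_k^*).
\]
We show that these ideals come from a single ideal of $\B$.

By Lemma~\ref{lem:graph}(ii), we can apply Lemma~\ref{lem:plane} to $\mu,b_1^*,\dots,b_k^*$. Let $T\subseteq\B_2\subseteq\B$ be the resulting ideal. Proposition~\ref{prop:transversal}(iii) gives, for all $P$,
\begin{equation}\label{eq:TI}
TI\OO_P\subseteq J_P\qquad\text{and}\qquad b_i=b_i^*+(b_i-b_i^*)\in(T\B+I)\OO_P.
\end{equation}
By \eqref{eq:member}, $b_i\in T\B+I$. Changing $b_i$ by an element of $I$ does not change $b_i^*$, so we may assume that $b_i=\sum_jt_jb_{ij}$ with $t_j\in T$ and $b_{ij}\in\B$. As the $t_j$ depend only on $x$, we now have
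\begin{equation}\label{eq:lift}
b_i-b_i^*=\sum\nolimits_jt_j\,(b_{ij}-b_{ij}^*)\in TI\OO_P.
\end{equation}

Let $J\subseteq\B$ be the ideal generated by $TI$, the $b_i$ and the $e_\lambda$. By \eqref{eq:TI}, \eqref{eq:lift} and Proposition~\ref{prop:transversal}(ii), $J\OO_P=J_P$ for all $P$. The ideals $J_P$ are generated by a fixed finite set of functions, namely the $\kappa_a$ and the $b_i^*$. Hence finitely many elements of $J$ generate $J_{P'}$ for all $P'$ in a neighbourhood of $P$. By compactness, we can replace $J$ by a finitely generated ideal. Proposition~\ref{prop:glue} shows that $F$ is a sum of squares in $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, we may assume that $n\geq3$. Choose coordinates $(x,y)\in\R^{n-s}_{>0}\times\R^s_{>0}$ in which $\beta$ gives the exponent of $y$, and use the notation \eqref{eq:F}.

At a point $P\in X$ outside the orthant, some coordinate or inverse coordinate $u$ tends to infinity. Since $\A_-$ lies in the interior of $\conv(\A_+)$, the function $u^\varepsilon q/p$ is bounded for small rational $\varepsilon>0$. Hence $q/p$ vanishes at $P$, and $F(P)>0$. So all zeros of $F$ lie in $\R^n_{>0}$.

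Let $P=(x_0,y_0)$ be such a zero. The signomial $f(x_0,\cdot)$ is copositive. Its signed support $(\beta(\A_+),\beta(\A_-))$ is nonseparable and full dimensional, with interior negative exponents. For such supports, the Hessian at a positive singular zero is nonsingular \cite[Theorem C and Lemma 4.4]{FFT}. Thus the Hessian of $f$ in $y$ is positive definite at $P$.

Now let $I\subseteq\B$ be the ideal generated by the functions $\rho^{-2}\,y_j\,\partial f/\partial y_j$. By Lemma~\ref{lem:surface}, $F\equiv\sum_ib_i^2$ modulo $I$ for some $b_1,\dots,b_k\in\B$. Put $J=I+(b_1,\dots,b_k)$, so that $F\in J$. If $F(P)>0$, then $F$ is the square of a unit of $\OO_P$, and hence definite on $J\OO_P=\OO_P$. If $F(P)=0$, the implicit function theorem gives an analytic germ $y_*(x)$ such that the entries of $y-y_*$ generate $I\OO_P$. Writing $G^*=G(x,y_*(x))$ as before, Taylor's formula gives
\[
F=(y-y_*)^\top Q\,(y-y_*)+(\rho^*/\rho)^2\sum\nolimits_i(b_i^*)^2
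\]
with $Q(P)$ positive definite. So $F$ is definite on $I\OO_P+(b_1^*,\dots,b_k^*)=J\OO_P$. We conclude by Proposition~\ref{prop:glue}.
\end{proof}

\section{Limitations}\label{sec:sharp}

We conclude by proving Theorem~\ref{thm:C}. In both constructions, an auxiliary variable is used to absorb the negative terms of a given signomial into a power of a linear polynomial.

\subsection{Two negative terms}
Let $v_1=2+x$ and $v_2=1+2x$, and consider
\[
g=\frac{1}{y_1y_2}+y_1v_1^2v_2+y_2v_1v_2^2-3v_1v_2,\qquad f=\frac{(z-1-x)^2+g/8}{z}.
\]
By the arithmetic-geometric mean inequality, $g\geq0$, so $f$ is copositive. Expanding gives
\[
f=z+\frac{1}{8z}\Big(2+x+2x^2+\frac{1}{y_1y_2}+y_1v_1^2v_2+y_2v_1v_2^2\Big)-2-2x,
\]
so $f$ has exactly two negative terms.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Suppose that $f=\sum_i\sigma_i^2$, and write one of the $\sigma_i$ as $\sum_\alpha\tau_\alpha(x,z)\,y^\alpha$. Its Newton polytope lies in one half of that of $f$. So all $\alpha$ lie in $\frac12\Delta$, where $\Delta=\conv\{(-1,-1),(1,0),(0,1)\}$. The hexagon $\frac12(\Delta-\Delta)$ has vertices $\pm(1,\frac12)$, $\pm(\frac12,1)$ and $\pm(\frac12,-\frac12)$, and it contains no integer point other than $0$. Hence the exponents $\alpha$ are distinct modulo $\Z^2$.

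The signomial $f$ vanishes on the curve $y_1=1/v_1$, $y_2=1/v_2$, $z=1+x$. Therefore
\[
\sum_\alpha\tau_\alpha(x,1+x)\,v_1^{-\alpha_1}v_2^{-\alpha_2}=0\qquad\text{for all }x>0.
\]
Continue this identity analytically along loops that wind around $-2$ or $-\frac12$, but not around $0$ or $-1$. The summands are multiplied by pairwise distinct characters of $\Z^2$, so each of them vanishes. Thus all $\sigma_i$ vanish on the hypersurface $z=1+x$. But there $f=g/(8z)$, which is not identically zero. So $f$ is not a sum of squares.

For the second statement, we use the following result \cite[proof of Proposition 3.11]{BKT}. If a Laurent polynomial $f$ is not a sum of squares of signomials, then there are a real closed field $H\supseteq\R$, a point $t\in H^n_{>0}$ and a map $\Lambda\colon H\to H$ with two properties. First, $\Lambda$, applied coordinatewise, preserves the set of $H$-points of every real spectrahedral shadow. Second, rescaling the variables of $f$ by $t$ and applying $\Lambda$ to the coefficients gives a Laurent polynomial that is negative at $t^{-1}$.

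The cone of copositive signomials with the signed support of $f$ contains all positive rescalings of $f$. By Tarski's principle the same holds over $H$, and all $H$-points of the cone are nonnegative on $H^n_{>0}$. So $\Lambda$ does not preserve this cone, which is therefore not a spectrahedral shadow.
\end{proof}

\subsection{Three and four negative terms}
Let $M=u_1^4u_2^2+u_1^2u_2^4+u_3^6-3u_1^2u_2^2u_3^2$ be the Motzkin form. It is nonnegative, and $M(u_1,u_2,1)$ is not a sum of squares of polynomials; see \cite{Reznick89}. Put $x_0=1$, $\ell=1+x_1+x_2+x_3$ and $\pi=x_1x_2x_3$, and let
\[
g=M(x_1-1,x_2-1,x_3-1)+\frac1\pi\sum_{i=0}^3(x_i^4-\pi)^8.
\]
Then $g$ is the sum of the four terms $x_i^{32}/\pi$ and a polynomial of degree at most $28$. We fix $\varepsilon>0$ so small that $\ell^{28}+\varepsilon g$ is a posynomial, and we define
\[
f=27\,y+y^{-27}\big(\ell^{28}+\varepsilon g\big)-28\,\ell.
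\]
This signomial has four negative terms. It is copositive, since $g\geq0$ and $27y+y^{-27}\ell^{28}\geq28\ell$. Its Newton polytope is a pyramid over the simplex $\{a\in\R^3:a_i\geq-1,\ \sum_i a_i\leq29\}$. This simplex contains the Newton polytope of $\ell^{28}$ in its interior, so the negative exponents of $f$ are interior to the pyramid.

The following scaling argument is modelled on \cite{Reznick05,Scheiderer05}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii) and (iii)]
For $0<\delta<1$, let $f_\delta$ be obtained from $f$ by setting $x_3=1+\delta$. These copositive signomials have a common signed support, with three negative exponents. Suppose that they have certificates $h_\delta f_\delta=\sum_i\sigma_{i,\delta}^2$, with all exponents of $h_\delta$ and $\sigma_{i,\delta}$ in a fixed finite set $E$.

We may assume that the coefficients of $h_\delta$ add up to $1$ and, by diagonalising the Gram matrix, that there are $\#E$ squares. Then $h_\delta$ is bounded above and away from zero on compact subsets of the orthant, uniformly in $\delta$. In particular, the coefficients of the $\sigma_{i,\delta}$ are bounded. Setting $y=\ell$ and dividing by $\varepsilon h_\delta\ell^{-27}$, we obtain
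\[
g(1+u_1,1+u_2,1+\delta)=\sum\nolimits_i\tau_{i,\delta}(u_1,u_2)^2
\]
on a fixed neighbourhood of $0\in\R^2$. Here the $\tau_{i,\delta}$ are analytic, and their derivatives of order at most four are bounded uniformly in $\delta$. By Taylor's formula, $\delta^{-3}\tau_{i,\delta}(\delta u)=c_{i,\delta}(u)+O(\delta)$ on the unit disc, with polynomials $c_{i,\delta}$ of degree at most three. On the other hand,
\[
\delta^{-6}g(1+\delta u_1,1+\delta u_2,1+\delta)=M(u_1,u_2,1)+O(\delta^2).
\]
So the $c_{i,\delta}$ are bounded, and they converge along a sequence $\delta\to0$. Their limits express $M(u_1,u_2,1)$ as a sum of squares. This contradiction proves (ii).

A certificate for $f$ would specialise to certificates for all $f_\delta$ with exponents in one finite set. Hence $f$ has no certificate, which proves (iii).
\end{proof}

Projecting the signed support of $f$ to the exponent of $y$ gives the nonseparable pair $(\{-27,1\},\{0\})$. So this example also shows that the bound $s\geq n-2$ in Theorem~\ref{thm:B} cannot be relaxed to $s\geq n-3$.

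\begin{thebibliography}{99}

\bibitem{BSTW}
L.~Baldi, R.~Sinn, M.~L. Telek, and J.~Weigert.
\newblock Toric extensions of P\'olya's theorem.
\newblock {\em arXiv}, 2511.07342, 2025.

\bibitem{Benoist}
O.~Benoist.
\newblock On the bad points of positive semidefinite polynomials.
\newblock {\em Math. Z.}, 300:3383--3403, 2022.

\bibitem{BKT}
M.~Bodirsky, M.~Kummer, and A.~Thom.
\newblock Spectrahedral shadows and completely positive maps on real closed fields.
\newblock {\em arXiv}, 2206.06312, 2022.

\bibitem{BSS}
S.~Burgdorf, C.~Scheiderer, and M.~Schweighofer.
\newblock Pure states, nonnegative polynomials and sums of squares.
\newblock {\em Comment. Math. Helv.}, 87:113--140, 2012.

\bibitem{FFT}
E.~Feliu, J.~Ferrer, and M.~L. Telek.
\newblock Copositivity, discriminants and nonseparable signed supports.
\newblock {\em arXiv} preprint, December 2025.

\bibitem{GMS}
D.~Geiger, C.~Meek, and B.~Sturmfels.
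\newblock On the toric algebra of graphical models.
\newblock {\em Ann. Statist.}, 34:1463--1492, 2006.

\bibitem{Handelman}
D.~Handelman.
\newblock Positive polynomials and product type actions of compact groups.
\newblock {\em Mem. Amer. Math. Soc.}, 54(320), 1985.

\bibitem{Hilbert}
D.~Hilbert.
\newblock \"Uber die Darstellung definiter Formen als Summe von Formenquadraten.
\newblock {\em Math. Ann.}, 32:342--350, 1888.

\bibitem{Marshall}
M.~Marshall.
\newblock Representations of non-negative polynomials having finitely many zeros.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 15:599--609, 2006.

\bibitem{MCW}
R.~Murray, V.~Chandrasekaran, and A.~Wierman.
\newblock Newton polytopes and relative entropy optimization.
\newblock {\em Found. Comput. Math.}, 21:1703--1737, 2021.

\bibitem{Polya}
G.~P\'olya.
\newblock \"Uber positive Darstellung von Polynomen.
\newblock {\em Vierteljschr. Naturforsch. Ges. Z\"urich}, 73:141--145, 1928.

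\bibitem{Reznick89}
B.~Reznick.
\newblock Forms derived from the arithmetic-geometric inequality.
\newblock {\em Math. Ann.}, 283:431--464, 1989.

\bibitem{Reznick05}
B.~Reznick.
\newblock On the absence of uniform denominators in Hilbert's 17th problem.
\newblock {\em Proc. Amer. Math. Soc.}, 133:2829--2834, 2005.

\bibitem{Scheiderer01}
C.~Scheiderer.
\newblock On sums of squares in local rings.
\newblock {\em J. Reine Angew. Math.}, 540:205--227, 2001.

\bibitem{Scheiderer05}
C.~Scheiderer.
\newblock Non-existence of degree bounds for weighted sums of squares representations.
\newblock {\em J. Complexity}, 21:823--844, 2005.

\bibitem{Scheiderer06}
C.~Scheiderer.
\newblock Sums of squares on real algebraic surfaces.
\newblock {\em Manuscripta Math.}, 119:395--410, 2006.

\bibitem{Wang}
J.~Wang.
\newblock Nonnegative polynomials and circuit polynomials.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 6:111--133, 2022.

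\end{thebibliography}
\end{document}
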